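\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{Excursion sets of planar Gaussian fields and the elder rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, McAuley and Muirhead showed that, for a smooth stationary planar
Gaussian field, the mean number of excursion set or level set components per
unit area is an integral of critical point densities. We give a short proof of
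their theorem in its full generality. The elder rule matches the local maxima
of the field one-to-one with its lower connected saddles, and the formula
follows because such a matching preserves intensity. The argument treats
periodic and aperiodic fields together and needs no Morse theory beyond the
local shape of a saddle. Continuity in the spectral measure is deduced from
Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The density of components}
Throughout, $f$ is a centred stationary Gaussian field on $\R^2$ of variance
one. Its covariance $\kappa$ and spectral measure $\rho$ are given by
\[
\kappa(x)=\E[f(x)f(0)]=\int_{\R^2}e^{i\langle\xi,x\rangle}\,d\rho(\xi).
\]
Write $B(R)$ for the open disc of radius $R$ about the origin, and
$N_{ES,R}(\ell)$ and $N_{LS,R}(\ell)$ for the numbers of components of
$\{f\ge\ell\}$ and of $\{f=\ell\}$ that lie in $B(R)$.

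Nazarov and Sodin \cite{NS} proved a law of large numbers for $N_{LS,R}(0)$.
Kurlberg and Wigman \cite{KW} showed that the limiting mean per unit area is
continuous in $\rho$, among measures supported in a fixed disc. Beliaev,
McAuley and Muirhead \cite{BMM} then treated every level and expressed the
limits in terms of critical points. Their formula underlies later work on the
smoothness of these limits \cite{BMM2}. Our purpose is to give a simpler proof
of it.

\subsection{The main results}
The hypotheses are those of \cite{BMM}, except that we do not need the second
derivatives of $f$ to be H\"older continuous.

\begin{condition}\label{cond}\leavevmode
\begin{enumerate}
\item Almost surely $f\in C^2(\R^2)$.
\item The Gaussian vector $(f_{11}(0),f_{12}(0),f_{22}(0))$ of second
derivatives is non-degenerate.
\item The Gaussian vector $(f(x)-f(0),\nabla f(x),\nabla f(0))$ is
non-degenerate for every $x$ outside the group $\Lambda:=\{x:\kappa(x)=1\}$.
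\end{enumerate}
\end{condition}

These conditions allow \emph{periodic} fields, meaning those with
$\Lambda\ne\{0\}$. The first statement defines the functionals of interest; it
combines Theorems 1.2 and 1.3 of \cite{BMM}.

\begin{theorem}\label{t:count}
Assume Conditions \ref{cond} and let $\star\in\{ES,LS\}$. There are numbers
$c_\star(\rho,\ell)\ge0$ and a constant $C$ depending only on $\rho$ such that
\[
\bigl|\E N_{\star,R}(\ell)-c_\star(\rho,\ell)\,\pi R^2\bigr|\le CR
\qquad(\ell\in\R,\ R\ge1).
\]
When $f$ is ergodic, $N_{\star,R}(\ell)/(\pi R^2)\to c_\star(\rho,\ell)$ as
$R\to\infty$, almost surely and in $L^1$.
\end{theorem}

Near a non-degenerate saddle $s$ of a function $g$, the level set
$\{g=g(s)\}$ consists of four arcs. They separate two \emph{upper sectors},
where $g>g(s)$, from two \emph{lower sectors}, where $g<g(s)$.

\begin{definition}\label{d:lower}
The \emph{upper domains} of $s$ are the components $U,U'$ of $\{g>g(s)\}$
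containing its two upper sectors. The saddle is \emph{lower connected} if
$U\ne U'$ and at least one of $U,U'$ is bounded. It is \emph{upper connected}
if it is lower connected for $-g$.
\end{definition}

In \cite{BMM} there is one definition of these terms for aperiodic fields and
another that also covers periodic fields. We check in Section \ref{s:defs} that
both agree almost surely with Definition \ref{d:lower}. The next two statements
are therefore Proposition 1.8 and Theorem 1.9, the main theorem, of \cite{BMM}.
The types $m^+,m^-,s^+,s^-,s$ stand, in this order, for local maxima, local
minima, upper connected saddles, lower connected saddles and all saddles.

\begin{proposition}\label{p:dens}
Assume Conditions \ref{cond}. For each type $h$ there is an integrable
$p_h\ge0$ such that the mean number of critical points of type $h$ in a Borel
set $\Omega$ with value above $\ell$ is
$\Area(\Omega)\int_\ell^\infty p_h(x)\,dx$. Almost surely each saddle has
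exactly one of the types $s^+,s^-$. One may take $p_{m^+},p_{m^-},p_s$
continuous, with
\[
p_{m^+}(x)=p_{m^-}(-x),\qquad p_{s^+}(x)=p_{s^-}(-x),\qquad p_{s^+}+p_{s^-}=p_s .
\]
\end{proposition}

Let $\mathcal P_c$ be the set of spectral measures supported in
$\overline{B(1)}$ whose fields satisfy Conditions \ref{cond}, with the weak-$*$
topology.

\begin{theorem}\label{t:main}
Assume Conditions \ref{cond}. For every $\ell\in\R$,
\begin{align}
c_{ES}(\rho,\ell)&=\int_\ell^\infty (p_{m^+}-p_{s^-})(x)\,dx,\label{e:ES}\\
c_{LS}(\rho,\ell)&=\int_\ell^\infty
(p_{m^+}-p_{s^-}+p_{s^+}-p_{m^-})(x)\,dx.\label{e:LS}
\end{align}
In particular both functionals are absolutely continuous in $\ell$. They are
also jointly continuous on $\mathcal P_c\times\R$.
\end{theorem}

The idea of the proof is to represent each bounded component of $\{f>\ell\}$ by
its highest point. As $\ell$ decreases, a local maximum starts to represent a
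component when $\ell$ passes its height. It stops at a lower connected saddle,
where its component joins one that is higher or unbounded. This matches maxima
with lower connected saddles, and \eqref{e:ES} says that the representatives at
level $\ell$ are the maxima above $\ell$ whose saddles are not above $\ell$.
Stationarity lets us count those saddles in place of their maxima, however far
apart the two may be.

\subsection{Earlier work}
The only earlier proof of Theorem \ref{t:main} that we know is the one in
\cite{BMM}. It counts components in a disc by Morse theory on manifolds with
boundary, and bounds the number of `four-arm' saddles by an inductive
algorithm. Singly and doubly periodic fields need separate tiling and homotopy
arguments, and continuity in $\rho$ is obtained by adapting the proof in
\cite{KW}. None of these steps is needed here, and we use no result of either
paper.

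We do take three ideas from \cite{BMM}: the use of Bulinskaya's lemma to
separate critical values, the bounding of boundary effects by tangent points,
and the comparison of area with perimeter to exclude exceptional critical
points. The last appears in the proof of their Lemma 3.2 and is in the spirit
of Burton and Keane \cite{BK}.

The matching is the \emph{elder rule} of persistent homology \cite{EH}; the
counting of summits against passes goes back to Maxwell \cite{Max}. That
matchings preserve intensity is a case of the mass transport principle
\cite{BLPS}. Highest points are also used to represent bounded clusters of a
stationary field in \cite{clusters}. Finally, Definition \ref{d:lower} mirrors
the rule that puts an edge in the wired minimal spanning forest, and the first
identity of Proposition \ref{p:intensity} parallels the fact that this forest
has mean degree two \cite{LPS}.

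\subsection{Outline of the paper}
Section \ref{s:main} states two deterministic lemmas and derives Theorems
\ref{t:count} and \ref{t:main} from them and Proposition \ref{p:dens}. Section
\ref{s:dens} proves that proposition and compares the definitions of lower
connected saddles. The deterministic lemmas are proved in Section \ref{s:top},
which is independent of the probabilistic arguments.

\section{Proof of the main results}\label{s:main}

Call $g\in C^2(\R^2)$ \emph{generic} if it is $\Lambda$-periodic, its critical
points are non-degenerate, and any two critical points with the same value
differ by an element of $\Lambda$. A \emph{tangent point} on $\partial B(R)$ is
a critical point of $g|_{\partial B(R)}$, and $T_R$ denotes their number.

We use two standard facts about a Gaussian field $Z$ with $C^1$ paths, defined
on an open subset of $\R^d$ and with values in $\R^k$, such that each $Z(x)$ is
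non-degenerate.
\begin{itemize}
\item \emph{Bulinskaya's lemma} \cite[Proposition 6.11]{AW}. If $k>d$, then
almost surely $Z$ has no zero.
\item \emph{The Kac--Rice formula} (\cite[Section 2]{AAL} and
\cite[Theorems 6.2 and 6.4]{AW}). If $k=d$, then almost surely $\det DZ\ne0$ at
all zeros of $Z$. If $Y$ is a continuous field jointly Gaussian with $Z$, and
$\varphi_x$ is the density of $Z(x)$, then for Borel $\Omega$ and $\psi\ge0$
\[
\E\sum_{x\in\Omega:\,Z(x)=0}\psi(Y(x))
=\int_\Omega\E\bigl[|\det DZ(x)|\,\psi(Y(x))\bigm|Z(x)=0\bigr]\varphi_x(0)\,dx .
\]
(The usual statement has $\psi$ bounded and continuous. It extends because each
side is the integral of $\psi$ against a measure.)
\end{itemize}

\begin{lemma}\label{l:gauss}
Assume Conditions \ref{cond}. Almost surely $f$ is generic, each fixed $\ell$
is almost surely not a critical value, and $\E T_R\le CR$ for $R\ge1$. Moreover,
if $H=\nabla^2f(0)$ and $q$ is the density of $\nabla f(0)$ at the origin, then
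\begin{equation}\label{e:KR}
\E\sum_{x\in\Omega:\,\nabla f(x)=0}\psi\bigl(f(x),\nabla^2f(x)\bigr)
=\Area(\Omega)\,q\,\E\bigl[|\det H|\,\psi(f(0),H)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The vector $\nabla f(0)$ is non-degenerate, since $\partial_vf\equiv0$ would
force $\partial_v^2f(0)=0$. It is independent of $(f(0),H)$ because $\rho$ is
symmetric. The Kac--Rice formula for $\nabla f$ now gives \eqref{e:KR} and the
non-degeneracy of critical points.

As $\nabla^2\kappa(0)$ is negative definite, $\Lambda$ is discrete, and $f$ is
almost surely $\Lambda$-periodic by continuity. Bulinskaya's lemma, applied to
$(f(x)-f(y),\nabla f(x),\nabla f(y))$ on $\{x-y\notin\Lambda\}\subset\R^4$,
shows that $f$ is generic. Applied to $(f-\ell,\nabla f)$, it shows that $\ell$
is not a critical value.

Let $u$ be the restriction of $f$ to $\partial B(R)$, parametrised by arc
length. Uniformly in $R\ge1$, the variance of $u'$ is bounded below and that of
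$u''$ is bounded above. Conditioning on $u'=0$ leaves $u''$ centred and does
not increase its variance, so the Kac--Rice formula for $u'$ gives
$\E T_R\le CR$.
\end{proof}

We next set up the topology. A \emph{domain} of $g$ at level
$t\in[-\infty,\infty)$ is a component of $\{g>t\}$. Order the plane by writing
$x\prec y$ when $(g(x),x_1,x_2)$ precedes $(g(y),y_1,y_2)$ lexicographically.
The \emph{summit} of a domain is its greatest element, if it has one. A summit
is a local maximum, and every bounded domain has a summit. Put
\[
\Sigma_\ell=\{\text{summits of bounded domains at level }\ell\}.
\]
A domain is \emph{incipient} if it is unbounded but is the union of an
increasing sequence of bounded domains. We write $\cM^\pm$, $\cS^\pm$ and $\cS$
for the sets of critical points of types $m^\pm$, $s^\pm$ and $s$. A subscript
$\ell$ restricts these sets to points with value above $\ell$.

\begin{lemma}[Elder rule]\label{l:elder}
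Let $g$ be generic, and suppose that no incipient domain has a summit. There is
a bijection $\mu:\cS^-\to\cM^+$, whose construction commutes with translations
of $g$, such that $\cM^+_\ell$ is the disjoint union of $\Sigma_\ell$ and
$\mu(\cS^-_\ell)$ for every $\ell\in\R$.
\end{lemma}

\begin{lemma}\label{l:disc}
Let $g\in C^2(\R^2)$. At most $T_R$ incipient domains meet $B(R)$. If $\ell$ is
not a critical value, and $D_R(\ell)$ is the number of domains at level $\ell$
that meet $B(R)$, then
\begin{gather}
N_{ES,R}(\ell)\le\#(\Sigma_\ell\cap B(R))\le D_R(\ell)
\le N_{ES,R}(\ell)+T_R,\label{e:sandwich}\\
N_{LS,R}(g,\ell)=N_{ES,R}(g,\ell)+N_{ES,R}(-g,-\ell).\label{e:level}
\end{gather}
\end{lemma}

Let $X$ be a set of critical points of $f$ selected by a measurable rule that
commutes with translations. By stationarity and \eqref{e:KR},
$\E\#(X\cap\Omega)=I(X)\Area(\Omega)$ for a finite \emph{intensity} $I(X)$, and
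$X$ is almost surely empty if $I(X)=0$. All our rules are measurable, since
connections in an open set can be tested on polygonal paths with rational
intermediate vertices.

\begin{proposition}\label{p:intensity}
Under Conditions \ref{cond}, $I(\cM^+)=I(\cS^-)$ and
$I(\Sigma_\ell)=I(\cM^+_\ell)-I(\cS^-_\ell)$ for every $\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:disc}, $B(R)$ contains at most $T_R$ summits of incipient
domains. Their intensity is thus at most $CR/(\pi R^2)$ for all $R\ge1$, so
almost surely there are none and Lemma \ref{l:elder} applies. Let $X$ be
$\cS^-$ or $\cS^-_\ell$, and let $Q=[0,1)^2$. By stationarity,
\begin{align*}
I(X)&=\sum_{z\in\mathbb Z^2}\E\#\{s\in X\cap Q:\mu(s)\in Q+z\}\\
&=\sum_{z\in\mathbb Z^2}\E\#\{s\in X\cap(Q-z):\mu(s)\in Q\}=I(\mu(X)).
\end{align*}
Both identities now follow from Lemma \ref{l:elder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
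Define $c_{ES}(\ell)=I(\Sigma_\ell)$. By \eqref{e:sandwich}, $N_{ES,R}(\ell)$
is within $CR$ of $\#(\Sigma_\ell\cap B(R))$ in $L^1$, which gives the estimate
for the mean.

Suppose $f$ is ergodic. Wiener's ergodic theorem (see \cite[Section 6.1]{NS})
states that the average over $v\in B(R)$ of an integrable functional of
$f(\cdot+v)$ tends to its mean, almost surely and in $L^1$. For $X$ as above,
$\#(X\cap B(R))$ lies between the integrals of $\#(X\cap(v+B(1)))/\pi$ over
$v\in B(R-1)$ and over $v\in B(R+1)$. Hence $\#(X\cap B(R))/(\pi R^2)\to I(X)$
in both senses. Taking $X=\Sigma_\ell$ gives $L^1$ convergence and the almost
sure upper bound. For the lower bound, let $\Sigma^r_\ell\subset\Sigma_\ell$
consist of the summits of domains of diameter less than $r$. Then
$N_{ES,R}(\ell)\ge\#(\Sigma^r_\ell\cap B(R-r))$, and
$I(\Sigma_\ell^r)\uparrow I(\Sigma_\ell)$ as $r\to\infty$.

Since $-f$ has the law of $f$, the claims for level sets follow from
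\eqref{e:level}, with
\begin{equation}\label{e:sum}
c_{LS}(\ell)=c_{ES}(\ell)+c_{ES}(-\ell).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: the integral formulae]
The second identity of Proposition \ref{p:intensity} is \eqref{e:ES}. The first,
applied to $-f$, says that $p_{m^-}-p_{s^+}$ has integral zero. So the
symmetries in Proposition \ref{p:dens} give
\[
c_{ES}(-\ell)=\int_{-\infty}^\ell(p_{m^-}-p_{s^+})(x)\,dx
=\int_\ell^\infty(p_{s^+}-p_{m^-})(x)\,dx,
\]
and \eqref{e:LS} follows from \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: joint continuity]
By \eqref{e:sum} it suffices to treat $c_{ES}$. The space
$\mathcal P_c\times\R$ is metrisable, so let $(\rho_n,\ell_n)\to(\rho,\ell)$ in
it, with corresponding fields $f_n,f$. The covariances converge pointwise and
$\E|f_n(x)-f_n(y)|^4\le3|x-y|^4$. By Kolmogorov's tightness criterion and
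Skorokhod's representation theorem, we may assume that $f_n\to f$ locally
uniformly, almost surely.

Fix $R\ge1$. Let $M_n$ and $M$ count the local maxima of $f_n$ and $f$ in
$B(R)$. The moments of $\rho_n$ converge to those of $\rho$, so
$\E M_n\to\E M$ by \eqref{e:KR}. Put
$X_n=\#(\Sigma_{\ell_n}(f_n)\cap B(R))\le M_n$ and $N=N_{ES,R}(f,\ell)$. We
claim that almost surely, for all large $n$,
\begin{equation}\label{e:semi}
X_n\ge N\qquad\text{and}\qquad M_n-X_n\ge M-D_R(f,\ell).
\end{equation}

As $\ell$ is not a critical value, the $N$ components of $\{f\ge\ell\}$ in
$B(R)$ have disjoint open neighbourhoods in $B(R)$, each with $f<\ell$ on its
boundary and $f>\ell$ at some interior point. For large $n$ the same holds for
$f_n$ and $\ell_n$. Each neighbourhood then contains a domain of $f_n$ at level
$\ell_n$, which proves the first inequality.

Each local maximum $m\in B(R)$ of $f$ is strict, so it is the limit of local
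maxima $m_n$ of $f_n$. If $f(m)<\ell$, then eventually
$m_n\notin\Sigma_{\ell_n}(f_n)$. If distinct maxima $m,m'$ are joined by a path
in $\{f>\ell\}$, then eventually $m_n,m_n'$ lie in one domain of $f_n$ at level
$\ell_n$, and at most one of them is its summit. So at most $D_R(f,\ell)$ of
the $M$ points $m_n$ lie in $\Sigma_{\ell_n}(f_n)$, which proves the second
inequality.

Apply Fatou's lemma to $X_n$ and to $M_n-X_n$. With \eqref{e:semi} and
\eqref{e:sandwich}, this gives
\[
\E N\le\liminf_n\E X_n\le\limsup_n\E X_n\le\E N+\E T_R .
\]
Now $\E X_n=\pi R^2c_{ES}(\rho_n,\ell_n)$, while $N$ and $T_R$ involve only
$f$. Dividing by $\pi R^2$ and letting $R\to\infty$ yields
$c_{ES}(\rho_n,\ell_n)\to c_{ES}(\rho,\ell)$.
\end{proof}

\section{Densities and types of critical points}\label{s:dens}

\subsection{The densities}
We need one more deterministic fact, also proved in Section \ref{s:top}.

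\begin{lemma}\label{l:arm}
Let $s$ be a lower connected saddle of a generic $g$, and let $V,V'$ be the
components of $\{g<g(s)\}$ containing its lower sectors. Either $V=V'$, or else
$\Lambda\ne\{0\}$ and both $V$ and $V'$ are unbounded. In particular $s$ is not
upper connected.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:dens}]
For $h=m^+,m^-,s$, let $\Psi_h(A)=|\det A|$ if the symmetric matrix $A$ is
respectively negative definite, positive definite or indefinite, and let
$\Psi_h(A)=0$ otherwise. Each $\Psi_h$ is continuous and grows at most
quadratically. The matrix $H'=H-f(0)\nabla^2\kappa(0)$ is independent of
$f(0)$. So by \eqref{e:KR} we may take
\[
p_h(x)=\frac{q}{\sqrt{2\pi}}\,e^{-x^2/2}\,
\E\,\Psi_h\bigl(x\nabla^2\kappa(0)+H'\bigr).
\]
These functions are continuous, $p_{m^+}(x)=p_{m^-}(-x)$, and $p_s$ is even.
The measure $J\mapsto I(\cS^-\cap f^{-1}(J))$ is dominated by $p_s(x)\,dx$, so
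it has a density $p_{s^-}$. By symmetry we may take $p_{s^+}(x)=p_{s^-}(-x)$.

Both $\E f_{11}(0)f_{22}(0)$ and $\E f_{12}(0)^2$ equal
$\int\xi_1^2\xi_2^2\,d\rho$, so $\E\det H=0$. By \eqref{e:KR}, and Proposition
\ref{p:intensity} for $f$ and $-f$,
\[
I(\cS)=I(\cM^+)+I(\cM^-)=I(\cS^-)+I(\cS^+).
\]
The sets $\cS^-$ and $\cS^+$ are disjoint by Lemma \ref{l:arm}, so almost surely
they partition $\cS$. Thus $p_{s^+}+p_{s^-}=p_s$ outside a symmetric null set,
on which we redefine both summands to be $p_s/2$.
\end{proof}

\subsection{Agreement of the definitions}\label{s:defs}
This subsection serves only to identify $\cS^-$ with the set of lower connected
saddles of \cite{BMM}. Upper connected saddles follow on replacing $f$ by $-f$.

For aperiodic fields, \cite[Definition 1.7]{BMM} calls $s$ lower connected if
$V=V'$, in the notation of Lemma \ref{l:arm}. By that lemma this holds when
$s\in\cS^-$. Every other saddle almost surely lies in $\cS^+$, and so has
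$V\ne V'$.

The general definition \cite[Definition 3.1]{BMM} views $f$ as a function on
$\R^2/\Lambda$. A subset of this surface is \emph{simple} if it is compact and
connected and all its loops are contractible in $\R^2/\Lambda$. Let $t=f(s)$,
and fix points $a,a'$, one in each upper sector of $s$. Let $A_-$ be the
component of $\{f\ge t-\epsilon\}$ containing $s$, and let $A_+$ be the union
of the components of $\{f\ge t+\epsilon\}$ containing $a$ and $a'$.\footnote{In
\cite{BMM}, $A_+$ is written as $A\cap\{f\ge t+\epsilon\}$, where $A$ is the
component of $\{f\ge t\}$ containing $s$, and is treated as having at most two
components. For compact $A$ and small $\epsilon$ this is the same set. For
non-compact $A$, remote pieces cut off at other saddles must be disregarded, as
here, for the two definitions in \cite{BMM} to agree.} The requirement is that,
for all small $\epsilon>0$,
\begin{itemize}
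\item[$(*)$] either $A_-$ is simple and $A_+$ consists of two simple
components, or $A_-$ is not simple and $A_+$ has a simple component.
\end{itemize}

\begin{lemma}
Almost surely, a saddle satisfies $(*)$ if and only if it lies in $\cS^-$.
\end{lemma}

\begin{proof}
An incipient domain cannot contain two points that differ by
$\lambda\in\Lambda\setminus\{0\}$, since a bounded domain would then contain
both and so equal its translate by $\lambda$. The saddles on the boundary of an
incipient domain are $\Lambda$-translates of one another, and no two of them
can have corresponding upper sectors in the domain. Hence there are at most two.
By Lemma \ref{l:disc}, $B(R)$ contains at most $2T_R$ saddles with an incipient
upper domain. Such saddles have intensity zero, so we may assume that the upper
domains $U,U'$ of $s$ are not incipient.

A component $K$ of $\{f\ge c\}\subset\R^2$ is locally path connected, and is a
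covering space of its projection $\hat K\subset\R^2/\Lambda$. The deck group
$\{\lambda\in\Lambda:K+\lambda=K\}$ is the image of $\pi_1(\hat K)$ in
$\pi_1(\R^2/\Lambda)=\Lambda$, and it is trivial if $K$ is bounded. Therefore
$\hat K$ is simple if and only if $K$ is bounded.

As $\epsilon\downarrow0$, the planar components of $\{f\ge t+\epsilon\}$
containing $a$ and $a'$ increase to $U$ and $U'$. Since these limits are not
incipient, for small $\epsilon$ each component is bounded exactly when its limit
is. For small $\epsilon$ their projections coincide exactly when $U'$ is a
$\Lambda$-translate of $U$. There are three cases.

If one of $U,U'$ is unbounded, then $A_-$ is not simple, and both definitions
ask that the other be bounded. If both are bounded and $U'=U+\lambda$ with
$\lambda\in\Lambda\setminus\{0\}$, then the lift of $A_-$ through $s$ is
invariant under $\lambda$. So $A_-$ is not simple while $A_+$ is, and both
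definitions hold. In the remaining case $A_-$ is simple by Lemma
\ref{l:isolate} below, and both definitions ask that $U\ne U'$.
\end{proof}

\section{The topological lemmas}\label{s:top}

We use the following elementary facts. If two domains meet, then the one at the
lower level contains the other. On the boundary of a domain at level $t$ we have
$g=t$. Since domains are path connected, the domain at level $t$ containing a
point is the increasing union of those at levels $t'\downarrow t$ containing it.
Translation by $\lambda\in\Lambda$ preserves a generic $g$ and its order
$\prec$, and if $\lambda\neq0$ it fixes no bounded domain.

The picture of a saddle given before Definition \ref{d:lower} needs only
$g\in C^2$. Indeed, as $r\to0$, the function $r^{-2}(g(s+re^{i\theta})-g(s))$
converges in $C^1$, as a function of $\theta$, to an indefinite quadratic form
on the unit circle, which has four simple zeros.

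\begin{lemma}\label{l:isolate}
Let $g$ be generic and let $U$ be a bounded domain at level $t$. Suppose that
either
\begin{enumerate}
\item $\partial U$ contains no saddle, in which case put $U'=U$; or
\item some saddle $s$ has upper domains $U,U'$ (possibly equal), where $U'$ is
bounded and $U'\ne U+\lambda$ for all $\lambda\in\Lambda\setminus\{0\}$.
\end{enumerate}
Then for small $\epsilon>0$ the domain at level $t-\epsilon$ containing $U$ is
bounded, and $g\le t$ at all its points outside $U\cup U'$.
\end{lemma}

\begin{proof}
In case (2), any other saddle at level $t$ has the form $s+\lambda$ with
$\lambda\in\Lambda\setminus\{0\}$. Its upper domains $U+\lambda$ and
$U'+\lambda$ both differ from $U$ and from $U'$. So in either case each point of
$\partial U\cup\partial U'$ is a regular point, a local minimum, or $s$. Near
such a point, $\{g>t\}$ is a half-disc, a punctured disc, or the two upper
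sectors of $s$. It therefore lies in $U\cup U'$, and its closure agrees locally
with $\{g\ge t\}$.

The compact set $K=\overline{U\cup U'}$ is thus relatively open in
$\{g\ge t\}$, and so has a bounded open neighbourhood $W$ with $g<t$ on
$\overline W\setminus K$. Once $t-\epsilon>\max_{\partial W}g$, the domain in
question lies in $W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:elder}]
For $s\in\cS^-$, consider the summits of its bounded upper domains (there are
one or two), and let $\mu(s)$ be the least of them in the order $\prec$. This
rule commutes with translations, and $g(s)<g(\mu(s))$. We claim that
\begin{equation}\label{e:life}
\mu(s)\in\Sigma_\ell\quad\Longleftrightarrow\quad g(s)\le\ell<g(\mu(s)).
\end{equation}
Let $U$ be the upper domain containing $\mu(s)$ and $U'$ the other one. If
$g(s)\le\ell<g(\mu(s))$, the domain at level $\ell$ containing $\mu(s)$ lies in
$U$, so it is bounded with summit $\mu(s)$. If $\ell<g(s)$, it contains $s$ and
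hence $U'$, which is either unbounded or has a summit greater than $\mu(s)$.
This proves \eqref{e:life}, and it only remains to show that $\mu$ is a
bijection.

\emph{Injectivity.} If $\mu(s)=\mu(s')$, then $g(s)=g(s')$ by \eqref{e:life}.
So $s'=s+\lambda$ with $\lambda\in\Lambda$. But then $\mu(s')=\mu(s)+\lambda$,
and so $\lambda=0$.

\emph{Surjectivity.} Let $m$ be a local maximum. As $m$ is strict, the levels
$\ell$ with $m\in\Sigma_\ell$ form a non-empty interval with right endpoint
$g(m)$. Let $t\ge-\infty$ be its left endpoint and $U$ the domain at level $t$
containing $m$. Then $U$ is an increasing union of bounded domains with summit
$m$. It therefore has summit $m$, so by hypothesis it is bounded, and
$t>-\infty$.

Suppose that $m$ is not in the image of $\mu$. If a saddle $s$ has upper domains
$U$ and $U'\ne U$, then $s\in\cS^-$ and $\mu(s)\ne m$, so $U'$ is bounded and
its summit precedes $m$. Moreover $U'$ is not $U+\lambda$ for any
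$\lambda\in\Lambda\setminus\{0\}$. Otherwise the same reasoning would apply to
$s-\lambda$, whose upper domains are $U-\lambda$ and $U$, and we would have both
$m+\lambda\prec m$ and $m-\lambda\prec m$, which is impossible. Hence Lemma
\ref{l:isolate} applies to $U$, and $m$ is the greatest point of $U\cup U'$. It
follows that $m\in\Sigma_{t-\epsilon}$ for small $\epsilon>0$, contrary to the
choice of $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:disc}]
Let $A$ be a component of $\{g>t\}$ or $\{g\ge t\}$ that meets $\partial B(R)$.
Then $g$ attains a maximum on $A\cap\partial B(R)$. It does so at a tangent
point, since moving uphill along the circle does not leave $A$. So a disjoint
family of such components has at most $T_R$ members.

An incipient domain that meets $B(R)$ also meets $\partial B(R)$, so for the
first claim we need only show that distinct incipient domains are disjoint. If
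not, there are incipient domains $U\subsetneq W$. Being connected, $W$ contains
a point $y\in\partial U$, and $y$ lies in some bounded domain. This domain meets
$U$ and its level is less than $g(y)$, the level of $U$. It therefore contains
the unbounded set $U$, a contradiction.

Now suppose $\ell$ is not a critical value. The components of $\{g\ge\ell\}$ are
then the closures of the domains at level $\ell$, with distinct domains having
disjoint closures. A closure that meets $B(R)$ either lies in $B(R)$ or meets
$\partial B(R)$. This gives \eqref{e:sandwich}.

Finally, the compact components of $\{g=\ell\}$ are Jordan curves. Each is the
outer boundary of exactly one bounded component of $\{g\ne\ell\}$, namely the
one adjoining it from the inside, and every bounded component of $\{g\ne\ell\}$
has such an outer boundary. The curve lies in $B(R)$ if and only if the closure
of the component does. This gives \eqref{e:level}.
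\end{proof}

\begin{proof}[Proof of Lemma \ref{l:arm}]
Let $t=g(s)$ and let $U\ne U'$ be the upper domains, with $U$ bounded. The set
$\{g=t\}$ consists of isolated extrema, saddles, and curves, which we orient so
that $\{g>t\}$ is on their left. The four arcs at a saddle are then alternately
outgoing and incoming.

Follow the arc at $s$ that runs between the sectors belonging to $U$ and $V$.
It keeps $U$ on one side and $V$ on the other, so it stays in the compact set
$\partial U$ and ends at a saddle $s+\lambda$ with $\lambda\in\Lambda$. It is
outgoing at one end and incoming at the other. Hence it reaches $s+\lambda$
along the translate of one of the two arcs at $s$ adjacent to the one we chose,
and so
\[
(U,V)=(U+\lambda,\,V'+\lambda)\qquad\text{or}\qquad
(U,V)=(U'+\lambda,\,V+\lambda).
\]
In the first case $\lambda=0$ because $U$ is bounded, and so $V=V'$. In the
second case $\lambda\ne0$ because $U\ne U'$, and so $V$ is unbounded. The same
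argument applies with $V$ and $V'$ exchanged.
\end{proof}

\end{document}
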